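\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title[A short proof of ergodicity for Alsed\`a--Misiurewicz systems]
{A short proof of ergodicity for Alsed\`a--Misiurewicz systems with
place-dependent probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czudek proved that Alsed\`a--Misiurewicz systems with positive Dini continuous
probabilities and repelling endpoints have a unique stationary measure, are
asymptotically stable, and obey the strong law of large numbers from every
starting point. We give a short proof of all three theorems under the same
hypotheses. They follow from one fact: two copies of the chain driven by the
same uniform random variables approach each other almost surely. The estimate
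behind this fact consists of two telescoping sums.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The main results}
Given $0<y_0<x_0<1$, put $a_0=y_0/x_0<1$ and $a_1=(1-y_0)/(1-x_0)>1$, and
consider the increasing homeomorphisms of $[0,1]$
\[
f_0(x)=\begin{cases}a_0x&\text{if }x\le x_0,\\
1-a_1(1-x)&\text{if }x>x_0,\end{cases}
\qquad f_1(x)=1-f_0(1-x).
\]
Let $p_0,p_1\colon[0,1]\to[0,1]$ satisfy $p_0+p_1=1$. We study the Markov chain
on the open interval $(0,1)$ that jumps from $x$ to $f_i(x)$ with probability
$p_i(x)$. It is denoted by $(X_n^\nu)$ if its initial law is $\nu$, and by
$(X_n^x)$ if it starts at $x$. Its average Lyapunov exponents at the endpoints
are
\[
\Lambda_0=p_0(0)\log a_0+p_1(0)\log a_1,\qquad
\Lambda_1=p_0(1)\log a_1+p_1(1)\log a_0.
\]

Alsed\`a and Misiurewicz \cite{AM} studied the case $y_0=1/2$, $p_0=p_1=1/2$.
More general interval homeomorphisms, still with constant probabilities, are
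treated in \cite{GH,CS}. For place-dependent probabilities, the classical
theorems \cite{BDEG,Elton} and their recent extension \cite{OS} assume
contraction on average. Nonexpansive systems with Dini weights on compact sets
are studied in \cite{LY}.

Czudek \cite{Cz} proved the three theorems below under the following
assumptions:
\begin{enumerate}[({A}1)]
\item $1/2\le y_0<x_0<1$;
\item $p_0$ and $p_1$ are Dini continuous;
\item $0<p_i(x)<1$ for all $x\in[0,1]$ and $i=0,1$;
\item $\Lambda_0>0$ and $\Lambda_1>0$.
\end{enumerate}
Condition (A2) says that $\sum_n\beta(Ct^n)<\infty$ whenever $C\ge0$ and
$0<t<1$, where
\[
\beta(t)=\sup\{|p_0(x)-p_0(y)|: x,y\in[0,1],\ |x-y|\le t\}.
\]

\begin{thm}\label{T1}
Under (A1)--(A4), exactly one Borel probability measure $\mu_*$ on $(0,1)$
makes the chain $(X_n^{\mu_*})$ stationary.
\end{thm}

\begin{thm}\label{T2}
Under (A1)--(A4), the law of $X_n^\nu$ converges weakly to $\mu_*$ for every
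Borel probability measure $\nu$ on $(0,1)$.
\end{thm}

On a noncompact space, uniqueness of the stationary measure does not imply a
law of large numbers from every point, even for equicontinuous chains
\cite{CS2}. For our chain this law does hold. We write $C((0,1))$ for the
space of bounded continuous functions on $(0,1)$.

\begin{thm}[The Strong Law of Large Numbers]\label{T3}
Under (A1)--(A4), for every $x\in(0,1)$ and every $\varphi\in C((0,1))$,
\[
\frac1n\sum_{k=1}^n\varphi(X_k^x)\longrightarrow\int\varphi\,d\mu_*
\qquad\text{a.s.}
\]
\end{thm}

The only earlier proof known to us is that of \cite{Cz}; we refer to its arXiv
version. It bounds the distance between two orbits by a case analysis of their
excursions, and obtains exponential contraction in mean from exponential
moments of successive stopping times. It then gives a separate argument for
each theorem: equicontinuity for uniqueness, the lower bound technique for
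stability, and absolute continuity of path measures for the law of large
numbers. We need none of these steps. We run the chains from all starting
points on one probability space and show that $|X_n^x-X_n^y|\to0$ a.s.
(Proposition~\ref{P2}). Uniqueness, stability and the law of large numbers then
take a few lines each.

Most of the tools are borrowed. The metric $d$ used below, and the fact that
the maps do not expand it when $y_0=1/2$, are due to Alsed\`a and Misiurewicz
\cite{AM}. The use of a small power of the distance to the boundary comes from
\cite{GH,Cz}, and the attracting fixed point of $f_0\circ f_1$ from \cite{Cz}.
The coupling goes back to Harris \cite{Harris}; see also \cite{St}. Summing a
drift inequality is standard \cite{MT}, and Lyapunov functions are combined
with asymptotic couplings in \cite{Hairer,HMS,KS}. What shortens the proof is
the way these tools are joined in Lemma~\ref{L2}, where the Dini series itself
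serves as a second Lyapunov function. This makes a rate of contraction
unnecessary.

\section{Notation}

We assume (A1)--(A4) throughout. Let $\mathcal M_1$ be the set of Borel
probability measures on $(0,1)$. Put
\[
U\varphi(x)=p_0(x)\varphi(f_0(x))+p_1(x)\varphi(f_1(x)),
\]
and define $P$ on measures by $\int\varphi\,dP\nu=\int U\varphi\,d\nu$. Thus
$X_n^\nu$ has law $P^n\nu$, and the chain is stationary exactly when $\nu$ is
invariant, that is, $P\nu=\nu$.

To prove that $\mu_n\to\mu$ weakly in $\mathcal M_1$, that is, against all of
$C((0,1))$, it suffices to test the monomials $\varphi(t)=t^j$. Indeed, the
Weierstrass theorem then gives weak convergence on $[0,1]$. Open subsets of
$(0,1)$ are open in $[0,1]$, so the portmanteau theorem gives weak convergence
on $(0,1)$.

For $x,y\in(0,1)$ set
\[
w(x)=\min(x,1-x),\qquad
d(x,y)=\Bigl|\int_x^y\frac{dt}{w(t)}\Bigr|\ \ge\ |x-y|.
\]
Also set $g=f_0\circ f_1$ and $\delta=\min_{i,x}p_i(x)$. The $p_i$ are
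continuous and positive on $[0,1]$, so $\delta>0$.

Let $\xi_1,\xi_2,\dots$ be independent and uniformly distributed on $[0,1]$,
and let $\mathcal F_n=\sigma(\xi_1,\dots,\xi_n)$. We realize all the chains
$(X_n^x)$ at once by
\[
X_0^x=x,\qquad
X_{n+1}^x=\begin{cases}f_0(X_n^x)&\text{if }\xi_{n+1}<p_0(X_n^x),\\
f_1(X_n^x)&\text{otherwise.}\end{cases}
\]
At step $k$, all chains use $f_1$ if $\xi_k>1-\delta$, and all use $f_0$ if
$\xi_k<\delta$. Let $G_{n,m}$ be the event that these two cases alternate,
beginning with the first, for $k=n+1,\dots,n+2m$. It is independent of
$\mathcal F_n$, and
\begin{equation}\label{word}
\PP(G_{n,m})=\delta^{2m},\qquad
X_{n+2m}^x=g^m(X_n^x)\ \text{ on $G_{n,m}$, for all $x$.}
\end{equation}
Each $X_n^x$ takes finitely many values, so any function of it is integrable.

\section{The proof of Theorem \ref{T1}}

\begin{lem}\label{L1}
There are a continuous function $V\colon(0,1)\to(0,\infty)$ and a compact
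interval $K\subset(0,1)$ such that
\begin{equation}\label{drift}
UV\le V-2+3\cdot\one_K.
\end{equation}
\end{lem}

\begin{proof}
Let $V=w^{-\alpha}$. We have $w\circ f_i=a_iw$ near $0$ and
$w\circ f_i=a_{1-i}w$ near $1$. Hence the limits of $UV/V$ at $0$ and at $1$
are
\begin{align*}
p_0(0)a_0^{-\alpha}+p_1(0)a_1^{-\alpha}&=1-\alpha\Lambda_0+O(\alpha^2),\\
p_0(1)a_1^{-\alpha}+p_1(1)a_0^{-\alpha}&=1-\alpha\Lambda_1+O(\alpha^2).
\end{align*}
By (A4) we can fix $\alpha>0$ for which both are less than $1$. The continuous
function $UV-V$ then tends to $-\infty$ at both endpoints. After multiplying
$V$ by a small positive constant, we have $UV-V\le1$ everywhere, and
$UV-V\le-2$ outside some compact interval $K$.
\end{proof}

We keep $V$ and $K$ fixed. Summing \eqref{drift} along the chain gives
$0\le\EE V(X_n^x)\le V(x)-2n+3\sum_{k<n}\PP(X_k^x\in K)$. Therefore
\begin{equation}\label{visits}
\liminf_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\PP(X_k^x\in K)\ge\frac23
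\qquad\text{for every }x\in(0,1).
\end{equation}

\begin{proof}[Proof of existence]
Regard $\frac1n\sum_{k<n}P^k\delta_{1/2}$ as measures on $[0,1]$, and let $\mu$
be a weak limit point. Since $U$ preserves $C([0,1])$, the measure $\mu$ is
invariant (the Krylov--Bogoliubov argument). Since $K$ is closed,
\eqref{visits} gives $\mu(K)\ge2/3$. The point masses at $0$ and $1$ are
invariant, so the restriction of $\mu$ to $(0,1)$ is invariant too. Normalizing
it, we obtain an invariant $\mu_*\in\mathcal M_1$.
\end{proof}

The next statement is deterministic, and it is the only place where (A1) is
needed.

\begin{prop}\label{P1}
\begin{enumerate}[(a)]
\item $d(f_i(x),f_i(y))\le d(x,y)$ for all $x,y\in(0,1)$ and $i=0,1$.
\item There is $c\in(0,1)$ such that, on every compact interval
$I\subset(0,1)$, the iterates $g^m$ converge uniformly to $c$, and for all
large $m$
\[
d(g^m(x),g^m(y))\le\tfrac12d(x,y),\qquad x,y\in I.
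\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) The reflection $t\mapsto1-t$ preserves $d$, so we may take $i=0$. By a
change of variables it suffices to show that $f_0'(t)w(t)\le w(f_0(t))$ for
$t\ne x_0$. If $t<x_0$, then
\[
a_0w(t)=\min(a_0t,\,a_0-a_0t)\le\min(a_0t,\,1-a_0t)=w(f_0(t)).
\]
If $t>x_0$, then $t>f_0(t)>y_0\ge1/2$, so $w(f_0(t))=a_1(1-t)=a_1w(t)$.

(b) Put $u=1-x_0$ and $v=f_1^{-1}(x_0)$. Then $u<v$, because
$f_1(u)=1-y_0<x_0$. The map $g$ has slope $a_0^2<1$ on $[u,v]$. On $[0,u]$ and
on $[v,1]$ it has slope
\[
a_0a_1=\frac{y_0(1-y_0)}{x_0(1-x_0)}>1,
\]
by (A1). So $g(t)-t$ is positive on $(0,u]$, negative on $[v,1)$, and affine in
between. It has a single zero $c$ in $(0,1)$, and $u<c<v$. As $g$ is
increasing, every orbit in $(0,1)$ converges monotonically to $c$. The
convergence is uniform on $I$, since it holds at both endpoints of $I$.

Choose $l$ such that $g^m(I)\subset[u,v]$ for all $m\ge l$, and let
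$C=\max_{[u,v]}1/w$. For $x,y\in I$ and $m\ge l$,
\[
d(g^m(x),g^m(y))\le C|g^m(x)-g^m(y)|\le C(a_0a_1)^la_0^{2(m-l)}\,d(x,y),
\]
and the coefficient tends to $0$ as $m\to\infty$.
\end{proof}

\begin{prop}\label{P2}
For all $x,y\in(0,1)$ we have $|X_n^x-X_n^y|\to0$ a.s.
\end{prop}

Write $h(x,y)=\PP(|X_n^x-X_n^y|\to0)$. We first treat starting points close to
$c$.

\begin{lem}\label{L2}
$h(x,y)\to1$ as $(x,y)\to(c,c)$.
\end{lem}

\begin{proof}
For $t\ge0$ put
\[
\gamma(t)=t+\beta(t),\qquad \Gamma(t)=\sum_{k=0}^\infty\gamma(2^{-k}t).
\]
Both functions are nondecreasing. By (A2), $\Gamma$ is finite, and
$\Gamma(t)\to0$ as $t\to0$ because $\Gamma(2^{-j})$ is a tail of the series
$\Gamma(1)$. Moreover, $\Gamma(t)-\Gamma(t/2)=\gamma(t)$.

The points within $d$-distance $1$ of $K$ form a compact interval
$I\subset(0,1)$, since $\int dt/w$ diverges at both endpoints. By
Proposition~\ref{P1}(b), fix $m\ge1$ such that $g^m$ is $\frac12$-Lipschitz for
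$d$ on $I$, and put $N=2m$.

Let $d(x,y)\le1$. Let $\tau\in\{1,2,\dots,\infty\}$ be the first step at which
the chains from $x$ and $y$ use different maps, and set
\[
D_n=d(X_n^x,X_n^y)\,\one_{\{\tau>n\}},\qquad
S=\sum_{n=0}^\infty\EE\gamma(D_n).
\]
The variable $D_n$ is $\mathcal F_n$-measurable, and
$1\ge D_0\ge D_1\ge\cdots$ by Proposition~\ref{P1}(a). We bound $S$ by two
telescoping sums.

The first sum controls the times spent in $K$. On the event
$\{X_n^x\in K\}\cap G_{n,m}$ we have $D_{n+N}\le D_n/2$. Indeed, if $\tau\le n$
both sides vanish; otherwise $X_n^x,X_n^y\in I$ and \eqref{word} applies. Thus
the nonnegative variable $\Gamma(D_n)-\Gamma(D_{n+N})$ is at least
$\gamma(D_n)$ on this event. As $G_{n,m}$ is independent of $\mathcal F_n$,
\[
\delta^N\,\EE\bigl[\gamma(D_n)\one_K(X_n^x)\bigr]
\le\EE\Gamma(D_n)-\EE\Gamma(D_{n+N}).
\]
Summing over $n$, we get
\begin{equation}\label{inK}
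\sum_{n=0}^\infty\EE\bigl[\gamma(D_n)\one_K(X_n^x)\bigr]
\le N\delta^{-N}\Gamma(D_0).
\end{equation}

The second sum removes the indicator. Let $s_n=\EE[\gamma(D_n)V(X_n^x)]\ge0$.
Using $D_{n+1}\le D_n$, conditioning on $\mathcal F_n$ and applying
\eqref{drift}, we obtain
\[
s_{n+1}\le\EE\bigl[\gamma(D_n)\,UV(X_n^x)\bigr]
\le s_n-2\,\EE\gamma(D_n)+3\,\EE\bigl[\gamma(D_n)\one_K(X_n^x)\bigr].
\]
Sum over $n$, and use \eqref{inK} and $s_0\le\Gamma(D_0)V(x)$. The result is
\begin{equation}\label{main}
2S\le\bigl(V(x)+3N\delta^{-N}\bigr)\,\Gamma(d(x,y)).
\end{equation}

In particular $\EE\sum_nD_n\le S<\infty$, so $|X_n^x-X_n^y|\to0$ a.s.\ on
$\{\tau=\infty\}$. The chains use different maps at step $n+1$ only if
$\xi_{n+1}$ falls between $p_0(X_n^x)$ and $p_0(X_n^y)$. Hence
\[
\PP(\tau=n+1)=\EE\bigl[|p_0(X_n^x)-p_0(X_n^y)|\,\one_{\{\tau>n\}}\bigr]
\le\EE\gamma(D_n).
\]
Therefore $1-h(x,y)\le\PP(\tau<\infty)\le S$. By \eqref{main}, this tends to
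$0$ as $(x,y)\to(c,c)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
By Lemma~\ref{L2}, $c$ has a neighbourhood $J$ with $h\ge1/2$ on $J\times J$.
By Proposition~\ref{P1}(b), there is $m$ with $g^m(K)\subset J$.

Take any $x,y\in(0,1)$ and let $A=\{|X_n^x-X_n^y|\to0\}$. Since
$(\xi_{n+k})_{k\ge1}$ is a copy of $(\xi_k)_{k\ge1}$ independent of
$\mathcal F_n$,
\begin{equation}\label{mart}
\PP(A\mid\mathcal F_n)=h(X_n^x,X_n^y).
\end{equation}
By \eqref{visits}, there is $n$ with $\PP(X_n^x\in K)+\PP(X_n^y\in K)\ge5/4$.
At that time both chains are in $K$ with probability at least $1/4$. By
\eqref{word}, both are in $J$ at time $n+2m$ with probability at least
$\delta^{2m}/4$. Taking expectations in \eqref{mart} at time $n+2m$ gives
\[
h(x,y)\ge\delta^{2m}/8 .
\]
This bound does not depend on $x$ and $y$, so it applies to the right-hand side
of \eqref{mart} for every $n$. By L\'evy's zero--one law, the left-hand side
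converges a.s.\ to $\one_A$. Hence $\one_A>0$ a.s.
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $\nu\in\mathcal M_1$ and let $\varphi$ be a monomial. It is bounded and
Lipschitz on $(0,1)$. The invariance of $\mu_*$, Proposition~\ref{P2} and
dominated convergence give
\begin{equation}\label{conv}
\Bigl|\int\varphi\,dP^n\nu-\int\varphi\,d\mu_*\Bigr|
\le\iint\EE\bigl|\varphi(X_n^x)-\varphi(X_n^y)\bigr|\,\nu(dx)\,\mu_*(dy)
\longrightarrow0.
\end{equation}
So an invariant $\nu$ has the same moments as $\mu_*$, and hence equals
$\mu_*$.
\end{proof}

\section{The proof of Theorem \ref{T2}}

We proved \eqref{conv} for every $\nu\in\mathcal M_1$ and every monomial. As
noted in Section~2, this implies that $P^n\nu\to\mu_*$ weakly. \qed

\section{The proof of Theorem \ref{T3}}

We use the standard fact that a stationary Markov chain is ergodic if its
initial law is an extreme point of the set of invariant probability measures
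\cite[Lemma~1]{Elton}. By Theorem~\ref{T1}, this applies to $(X_n^{\mu_*})$.
Birkhoff's theorem then shows that, for $\mu_*$-almost every $y$, almost surely
\[
\frac1n\sum_{k=1}^n\varphi(X_k^y)\longrightarrow\int\varphi\,d\mu_*
\qquad\text{for all monomials }\varphi.
\]
Fix one such $y$, and let $x\in(0,1)$ be arbitrary. By Proposition~\ref{P2},
$\varphi(X_k^x)-\varphi(X_k^y)\to0$ a.s., so the same limits hold with $x$ in
place of $y$. Thus, almost surely, the measures
$\frac1n\sum_{k=1}^n\delta_{X_k^x}$ converge weakly to $\mu_*$. This proves the
theorem, with one exceptional null set for all $\varphi\in C((0,1))$. \qed

\section{Open problems}

The argument does not settle the three questions posed in \cite{Cz}. The first
asks whether (A1) can be dropped. We used it only in Proposition~\ref{P1}, but
part (a) of that proposition fails when $y_0<1/2<x_0$. Indeed, for $t$ slightly
larger than $x_0$ we then have
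\[
f_0'(t)w(t)=1-f_0(t)>f_0(t)=w(f_0(t)).
\]
The second asks for a central limit theorem when the $p_i$ are Lipschitz. The
estimate \eqref{main} is quantitative, but the zero--one law used afterwards
gives no rate of convergence. The third asks whether (A1) implies minimality.
Our proof needs only that every neighbourhood of the single point $c$ can be
reached.

\end{document}
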